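\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{On recognizing LP-orientations of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Holt-Klee conditions characterize the orientations of a 3-polytope that come from linear programs, but not those
of cubes of higher dimension. We show that no efficiently checkable conditions can take their place. For a cube with
$N=2^n$ vertices, LP-orientations can be recognized in time $N^{O(\log^2 N)}$, and we prove that under the
Exponential Time Hypothesis they cannot be recognized in time $N^{o(\log^2 N/\log\log N)}$. Without any hypothesis,
we construct a Holt-Klee orientation of the $n$-cube which is not an LP-orientation, although any $2^{cn}$ of its
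edges agree with one. Both results also hold for the unique sink orientations that come from P-matrix linear
complementarity problems. As corollaries, we obtain a universality theorem, and LP-orientations whose realization
spaces have $2^{\Theta(n^3)}$ components.
\end{abstract}

\maketitle

\section{Introduction}

An orientation of the graph of a polytope $P$ is an {\em LP-orientation} if there are a polytope combinatorially
equivalent to $P$ and a linear functional which increases along each of its directed edges. These are the digraphs on
which the simplex method runs, and one would like to describe them combinatorially. Holt and Klee~\cite{HK} gave three
necessary conditions: the orientation is acyclic, each face has one source and one sink, and in each $k$-face these
are joined by $k$ internally disjoint directed paths. We call such orientations {\em Holt-Klee}. Mihalisin and
Klee~\cite{MK} proved that the conditions are sufficient in dimension 3.

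Develin~\cite{D} studied the question for crosspolytopes and cubes. For crosspolytopes he found a stronger condition
which gives a complete characterization. For cubes, where Morris~\cite{WM} had found a 4-dimensional counterexample,
he showed by counting that almost no Holt-Klee orientation is an LP-orientation. Counting does not rule out a
characterization by stronger conditions, and none has been found. The shelling condition, which settles
crosspolytopes, adds nothing for simple polytopes; see~\cite{AMM}.

The same problem arises for {\em P-cubes}, the orientations which Stickney and Watson~\cite{SW} attach to linear
complementarity problems with a P-matrix, and for {\em D-cubes}, where the matrix is also symmetric. P-cubes satisfy
the path condition~\cite{GMR}, they have been enumerated up to dimension 4~\cite{SW,KM}, and their number in
dimension $n$ is $2^{\Theta(n^3)}$~\cite{FGKS}. They have been characterized among Matou\v{s}ek's
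orientations~\cite{GWW}, and a further necessary condition is known for D-cubes~\cite{GGL}. The closest negative
results concern products of two simplices. There Felsner, G\"artner and Tschirschnitz~\cite{FGT} related Holt-Klee
orientations to pseudoline arrangements, and Borzechowski et al.~\cite{BHHSW} proved that realizability by generalized
P-matrix problems is complete for the existential theory of the reals.

Such a completeness theorem cannot be expected for cubes. The digraph has $N=2^n$ vertices, while a realization has
only $O(n^2)$ parameters. Develin's parametrization therefore leads to a recognition algorithm with running time
$2^{O(n^3)}=N^{O(\log^2N)}$, and the problem is not NP-hard unless all of NP has quasipolynomial algorithms.

Our main result, Theorem~\ref{main}, is that this algorithm is essentially optimal. Under the Exponential Time
Hypothesis (ETH), no algorithm recognizes LP-orientations of cubes, P-cubes or D-cubes in time $2^{o(n^3/\log n)}$.
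The Holt-Klee conditions can be checked in time $2^{O(n)}$, which is polynomial in the size of the digraph. Under ETH,
then, no further conditions of this kind can complete them to a characterization. A factor $\log n$ remains between
the two exponents.

We also prove an unconditional counterpart, Theorem~\ref{local}. There is a Holt-Klee orientation of the $n$-cube
whose failure to be an LP-orientation cannot be seen on any $2^{cn}$ edges. In particular, none of the three classes
is described by finitely many forbidden faces.

The idea of the proof is to hide $\Omega(n^3)$ bits in the binary digits of the coefficients of a linear program. The
orientation does not reveal these bits, but it forces them to satisfy a given Boolean formula. The main difficulty is
that we must recover the bits from an arbitrary realization, about which we know only strict inequalities.

\section{Orientations from matrices}

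We first describe the orientations in question by matrices, and then derive the upper bound.

\subsection{Triangular and matrix orientations}

Let $V$ be an ordered set of $n$ {\em directions}. The vertices of the $n$-cube are the subsets of $V$. For
$j\notin S$, the edge $(S,j)$ joins $S$ to $S+j=S\cup\{j\}$. We write $O(S,j)=+$ if the orientation $O$ directs this
edge towards $S+j$, and $O(S,j)=-$ otherwise.

Let $c\in\RR^V$, and let $M$ be a $V\times V$ matrix with nonzero principal minors. For each vertex $S$ there are
unique vectors $z=z(S)$ and $u=u(S)$ with
\[
u=c-Mz,\qquad z_j=0\ \ (j\notin S),\qquad u_j=0\ \ (j\in S).
\]
We say that $(M,c)$ {\em induces} $O$ if, for every edge $(S,j)$, both $u_j(S)$ and $z_j(S+j)$ have sign $O(S,j)$. We
then call $O$ a {\em matrix orientation}. The P-cubes are those for which $M$ can be chosen with positive principal
minors, and the D-cubes those for which it can be chosen symmetric and positive definite.

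We call $O$ {\em triangular} if $M$ can be chosen lower triangular with unit diagonal. For such a matrix the
coordinates are computed in order. The {\em input} $c_j-\sum_{k<j}M_{jk}z_k$ of the direction $j$ is equal to $z_j$
if $j\in S$, and to $u_j$ if not. Thus the pair induces an orientation provided that no input vanishes, and $O(S,j)$
is the sign of the input of $j$ at $S$.

\begin{lem}\label{classes}
Every LP-orientation of a cube is a matrix orientation. Every triangular orientation is an LP-orientation and a
D-cube, and hence a P-cube.
\end{lem}

\begin{proof}
In suitable affine coordinates a combinatorial cube is given by $x_j\ge0$ and $m_j\cdot x\le b_j$ for $j\in V$. At the
vertex $S$ the second inequality is tight for $j\in S$, and the first for $j\notin S$. Let $M$ have columns $m_j$, and
let the functional be $c\cdot x$. The normals at each vertex are independent, so the principal minors of $M$ are
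nonzero. We have
\[
c\cdot x=\sum_{j\in S}z_j(S)\,(m_j\cdot x)+\sum_{j\notin S}u_j(S)\,x_j .
\]
Along an edge leaving $S$ only one term changes, because either one $x_j$ increases or one $m_j\cdot x$ decreases. So
$(M,c)$ induces the orientation given by the functional.

Now let $M$ be lower triangular with unit diagonal. The inequalities read $0\le x_k\le b_k-\sum_{j>k}M_{jk}x_j$. We
choose the $b_k$ from last to first, each so large that the right side is positive whenever the later inequalities
hold. As in~\cite{KMi}, the result is a combinatorial cube.

Finally, number the directions $1,\ldots,n$, let $D=\mathrm{diag}(\rho,\ldots,\rho^n)$ with $\rho>0$, and put
$M'=DMD^{-1}+(DMD^{-1})^T-I$. As $\rho\to0$ we have $M'\to I$ and $D^{-1}M'D\to M$. For small $\rho$ the symmetric
matrix $M'$ is therefore positive definite, and $(M',Dc)$ induces the same orientation as $(M,c)$.
\end{proof}

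\subsection{The upper bound}\label{upper}

We use the following results from~\cite{BPR1,BPR2}.

\begin{thm}[Basu, Pollack, Roy]\label{bpr}
Consider $s$ integer polynomials of degree at most $d$ in $k$ variables, with $d\ge2$ and coefficients of at most $L$
bits. The sets in $\RR^k$ on which they have a fixed sign vector have $(sd)^{O(k)}$ connected components in total.
Whether a given sign vector occurs can be decided in time $L^{O(1)}(sd)^{O(k)}$.
\end{thm}

Take $M$, $c$ and the $b_j$ as unknowns. The inequalities above define a cube with the intended labeling exactly when,
for every $S$, the $n$ equations belonging to $S$ have a unique solution and this solution satisfies the other $n$
inequalities strictly. Indeed, these solutions are then simple vertices all of whose edges lead to one another, and
the graph of a polyhedron is connected. By Cramer's rule, this condition and the condition that $(M,c)$ induce $O$
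amount to $2^{O(n)}$ strict polynomial inequalities of degree $O(n)$ in $O(n^2)$ variables. This is essentially the
parametrization of~\cite{D}.

By Theorem~\ref{bpr}, LP-orientations can be recognized in time $2^{O(n^3)}$. The same argument applies to P-cubes and
D-cubes.

\section{Programs}

In this section we show how an orientation of a cube can express that a system of linear inequalities, some of whose
coefficients are unknown, has solutions of exponentially many prescribed types.

\subsection{Program encoding}

A {\em program} of length $p$ consists of real affine functions $f_j(z_1,\ldots,z_{j-1})$ and
$\pi_j(z_1,\ldots,z_j)$ for $j\in[p]=\{1,\ldots,p\}$. Its {\em run} on a set $R\subset[p]$ proceeds as follows. At
step $j$ it evaluates $f_j$, and sets $z_j=f_j$ if $j\in R$ and $z_j=0$ otherwise. It then evaluates $\pi_j$, and
{\em halts} if $\pi_j\neq0$. A run which never halts {\em accepts}. A run is {\em positive} if all the $f_j$ that it
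evaluates are positive.

A {\em pattern} is an $m\times p$ array with entries $0$, $1$ and $*$. A {\em filling} is a matrix $A$ obtained by
replacing each star with a number in the open interval $(0,1)$. Given a filling, the {\em outcome} of a run is
$(h,\sign\pi_h)$ if it halts at step $h$, and the vector $\sign(\one-Az)$ if it accepts.

A {\em specification} $T$ assigns to each $R\subset[p]$ either a pair $(h,\varsigma)\in[p]\times\{+,-\}$ or a vector
$\tau\in\{+,-\}^m$. We require that if $T(R)=(h,\varsigma)$, then $T$ has the same value on all sets which agree with
$R$ on $[h]$. The run on $R$ {\em conforms} if it is positive and has outcome $T(R)$.

\begin{thm}\label{encode}
A pattern and a specification determine an orientation $O$ of a cube with $p+2m+6$ directions, including those in
$[p]$. The sign $O(S,j)$ can be computed in polynomial time from the pattern, $S$, $j$ and $T(S\cap[p])$, and the
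following hold.
\begin{enumerate}
\item[(a)] For every program and filling, some triangular orientation agrees with $O$ on each edge $(S,j)$ for which
the run on $S\cap[p]$ conforms.
\item[(b)] Every pair $(M,c)$ inducing $O$ determines a filling $A$, depending continuously on $(M,c)$, such that
whenever $T(R)=\tau$ there is a vector $x\ge0$ with support $R$ and $\sign(\one-Ax)=\tau$.
\end{enumerate}
If all runs conform in {\rm (a)}, then the pair constructed there determines the filling we started with.
\end{thm}

Note that $O$ depends on neither the program nor the filling. The coefficients of the program may thus depend in any
way on the hidden entries.

\subsection{The orientation}\label{rules}

We append a row of zeros to the pattern, and a corresponding $+$ to each vector $\tau$ in the specification. The
directions are, in order,
\[
s,\ 1,\ldots,p,\ g,\ Z,\ E,\ L_1,\ U_1,\ \ldots,\ L_{m+1},\ U_{m+1}.
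\]
Let $J=\{s,1,\ldots,p,g\}$. We extend the pattern, and each filling, by a column $s$ of zeros and a column $g$ of
ones. The directions outside $J$ are called {\em tests}. We partially order them by $Z\prec E\prec L_i\prec U_i$, and
call $k$ an {\em ancestor} of $t$ if $k\prec t$. To the tests we attach the numbers
\[
\sigma_Z=0,\qquad \sigma_E=1,\qquad \sigma_{L_i}=-1,\qquad \sigma_{U_i}=2.
\]
Given a filling with rows $A_i$ and a small $\epsilon>0$, we also attach the following vectors in $\RR^J$:
\[
a_Z=0,\qquad a_E=\one,\qquad a_{L_i}=A_i-\epsilon\one,\qquad a_{U_i}=A_i+\epsilon\one .
\]
For $k\prec t$ and $j\in J$, let $d(k,t,j)$ be the sign of $a_{kj}-a_{tj}$. It depends only on the pattern entry in
column $j$, as shown below. Parentheses mark the differences which vanish at $\epsilon=0$. In the other cases we call
$j$ {\em strong} for $(k,t)$.
\[
\begin{array}{c|cccccc}
\text{entry} & (Z,E) & (Z,L_i) & (Z,U_i) & (E,L_i) & (E,U_i) & (L_i,U_i)\\ \hline
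0 & - & (+) & (-) & + & + & (-)\\
{*} & - & - & - & + & + & (-)\\
1 & - & - & - & (+) & (-) & (-)
\end{array}
\]
For each pair $(k,t)$ all strong $j$ give the same sign, and so do all the remaining $j$.

Let $S$ be a vertex, let $R=S\cap[p]$, and let $\ell$ be the last element of $S\cap J$, if there is one. We call
$j\in J$ {\em late} if $s\in S$, $T(R)=(h,\varsigma)$, and $j$ comes after $h$. The orientation is given by three
rules.

\textit{Rule 1.} For $j\in J\setminus S$, the sign $O(S,j)$ is $\varsigma$ if $j$ is late, and $+$ otherwise.

\textit{Rule 2.} Let $t\notin S$ be a test with no ancestor in $S$. Then $O(S,t)=+$, with two exceptions when
$t\ne Z$. If $\ell$ is late, the sign is $\varsigma\, d(Z,t,\ell)$. If $s,g\in S$ and $T(R)=\tau$, the sign is $-$
for $t=E$ and $\tau_i$ for $t\in\{L_i,U_i\}$.

\textit{Rule 3.} Let $t\notin S$ be a test whose last ancestor in $S$ is $k$. Then
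\[
O(S,t)=\begin{cases}
\sign\sigma_t & \text{if } S\cap J=\emptyset,\\
d(k,t,\ell) & \text{if } S\cap J\neq\emptyset \text{ and } s\notin S,\\
\varsigma\,d(k,t,\ell) & \text{if $\ell$ is late},\\
d(k,t,j) & \text{otherwise, with $j\in S\cap J$ strong if possible.}
\end{cases}
\]

In every case $O(S,j)$ depends only on the elements of $S$ which precede $j$. Hence $O$ is acyclic, since a cycle
would have to use its earliest direction both ways. Each face also has a unique source and a unique sink, which are
found one coordinate at a time.

\subsection{From programs to matrices}

\begin{proof}[Proof of Theorem~\ref{encode}(a)]
We choose positive constants $H,\epsilon,\Lambda,\gamma,\delta$ in this order, with $H$ and $\Lambda$ sufficiently
large and the others sufficiently small. This is possible because there are finitely many vertices to consider.

Treat $g$ as step $p+1$, with $f_g=H-1$. Define affine functions
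\[
\Pi_0=0,\qquad \Pi_j=\Lambda^2\Pi_{j-1}+\Lambda\pi_j\quad(j\le p),\qquad F_j=f_j+\Pi_{j-1}\quad(j\le p+1).
\]
We describe a triangular pair by its inputs. The input of $s$ is $2$. The input of $j\in\{1,\ldots,p+1\}$ is
\[
F_j(z)+\bigl(\gamma^{p+2-j}-F_j(0)\bigr)(1-z_s/2).
\]
The input of a test $t$ is
\[
H-a_t\cdot z-(1-\sigma_t\delta)\Sigma_t,\qquad\text{where } \Sigma_t=\sum_{k\prec t}z_k .
\]
Dot products are taken over $J$.

If $t$ has no ancestor in $S$, its input is
\begin{equation}\label{first}
H+(a_Z-a_t)\cdot z .
\end{equation}
If its last ancestor in $S$ is $k$, then $\Sigma_t=z_k+\Sigma_k=H-a_k\cdot z+\sigma_k\delta\Sigma_k$, so its input is
\begin{equation}\label{second}
(a_k-a_t)\cdot z+\delta(\sigma_t\Sigma_t-\sigma_k\Sigma_k).
\end{equation}
Since $\delta$ is chosen last, the first term of (\ref{second}) decides the sign whenever it is nonzero. We now check
the rules at a vertex $S$ for which the run on $R$ conforms.

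\textit{Case 1.} We have $s\notin S$. By induction, the input of $j\in\{1,\ldots,p+1\}$ is
$\gamma^{p+2-j}(1+O(\gamma))$. These inputs are positive and small, which gives Rules 1 and 2. If
$S\cap J\neq\emptyset$, then $z_\ell$ dominates the other coordinates in $J$, and (\ref{second}) has sign
$d(k,t,\ell)$. If $S\cap J=\emptyset$, then $\Sigma_t=H+O(\delta)$, and $\Sigma_k$ is either $0$ or $H+O(\delta)$.
Since $\sigma_t$ and $\sigma_t-\sigma_k$ have the same sign whenever $k\prec t$, this is the sign of (\ref{second}).

In the remaining cases $s\in S$, so the input of $j$ is $F_j(z)$. Until the run halts this is the positive number
$f_j$. Suppose that the run has outcome $(h,\varsigma)$. Then $\Pi_h=\Lambda\pi_h$. By induction on $j>h$, the input
of $j$ is $\Pi_{j-1}(1+O(1/\Lambda))$, and $\Pi_j=\Lambda^2\Pi_{j-1}(1+O(1/\Lambda))$ if $j\le p$. Thus each late
input has sign $\varsigma$, and in absolute value it exceeds $H$ and all earlier inputs by a factor which tends to
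infinity with $\Lambda$. This gives Rule 1.

\textit{Case 2.} The element $\ell$ is late. Then the term containing $z_\ell$ dominates both (\ref{first}), for
$t\ne Z$, and (\ref{second}). This gives Rules 2 and 3.

\textit{Case 3.} We have $s\in S$, and $\ell$ is not late. The numbers $z_j$ for $j\in S\cap J$ are positive and
independent of $\epsilon,\Lambda,\gamma,\delta$. For small $\epsilon$, the sign of $(a_k-a_t)\cdot z$ is therefore
that given by the strong elements of $S\cap J$, or by any element if none is strong. This is Rule 3.

If $g\notin S$, these numbers are also independent of $H$, so (\ref{first}) is positive. If $g\in S$, then the run
accepts and $z_g=H-1$. For $t=E$ the value of (\ref{first}) is then at most $1-z_s<0$. For $t\in\{L_i,U_i\}$ it is
$1-\sum_{j\in[p]}A_{ij}z_j+O(\epsilon)$, which has sign $\tau_i$. This is Rule 2.

At vertices with nonconforming runs some inputs may vanish. If so, a small generic perturbation of $c$ removes these
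zeros without changing the signs just computed.
\end{proof}

\subsection{From matrices to fillings}

\begin{proof}[Proof of Theorem~\ref{encode}(b)]
Let $(M,c)$ be any pair inducing $O$. For each test $t$ we have $O(\emptyset,t)=+$, so $c_t>0$ and $M_{tt}>0$. Put
$\bar a_{tj}=M_{tj}/c_t$ for $j\in V$.

We first compare these numbers using 3-dimensional faces. Let $k\prec t$ and $j\in J$, and put
$\lambda=\bar a_{tk}/\bar a_{kk}$. At the vertex $\{k\}$ we have $u_t/c_t=1-\lambda$, so $1-\lambda$ has the sign of
$\sigma_t$. At the vertex $\{j,k\}$ both $z_j$ and $z_k$ are positive, since $O(\{k\},j)=O(\{j\},k)=+$. There we also
have $\bar a_{kj}z_j+\bar a_{kk}z_k=1$, and hence
\[
u_t/c_t=(1-\lambda)\,\bar a_{kk}z_k+(\bar a_{kj}-\bar a_{tj})\,z_j .
\]
By Rule 3 the left side has sign $d(k,t,j)$. Whenever this is opposite to the sign of $\sigma_t$, the difference
$\bar a_{kj}-\bar a_{tj}$ must therefore have sign $d(k,t,j)$.

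In particular $\bar a_{Ej}>\bar a_{Zj}$ for all $j\in J$, and we may put
\[
\tilde a_{tj}=\frac{\bar a_{tj}-\bar a_{Zj}}{\bar a_{Ej}-\bar a_{Zj}} .
\]
The other comparisons can be read from the table. For all $i$ and all $j\in J$,
\[
\tilde a_{L_ij}<1,\qquad \tilde a_{U_ij}>0,\qquad \tilde a_{L_ij}<\tilde a_{U_ij}.
\]
Moreover $\tilde a_{L_ij}<0$ where the pattern has a $0$, and $\tilde a_{U_ij}>1$ where it has a $1$. We replace each
star by the midpoint of the nonempty interval $(0,1)\cap(\tilde a_{L_ij},\tilde a_{U_ij})$. The resulting filling $A$
depends continuously on $(M,c)$, and satisfies
\begin{equation}\label{sandwich}
\tilde a_{L_i}<A_i<\tilde a_{U_i}\quad\text{in every column of } J.
\end{equation}
For the pair of part (a), when all runs conform, we have $\tilde a_t=a_t$, so we recover the original filling.

Now let $T(R)=\tau$, and consider the vertex $S=R\cup\{s,g\}$. For $j\in S$, the requirement on specifications shows
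that $j$ is not late at $S\setminus\{j\}$. So $z_j>0$ at $S$ by Rule 1. By Rule 2, $\zeta=u_Z/c_Z$ is positive. Put
$x_j=(\bar a_{Ej}-\bar a_{Zj})z_j/\zeta$ for $j\in J$. Then $x\ge0$ has support $S$, and
\[
u_t/c_t=\zeta\,(1-\tilde a_t\cdot x)
\]
for every test $t$. For both $t=L_i$ and $t=U_i$ this has sign $\tau_i$, so by (\ref{sandwich}) the same is true of
$1-x_g-\sum_{j\in[p]}A_{ij}x_j$. The appended row shows that $1-x_g>0$. The required vector is the restriction of
$x/(1-x_g)$ to $[p]$.
\end{proof}

\section{Queries}

We now use Theorem~\ref{encode} to impose disjunctions on the hidden entries of a filling.

\subsection{Gates}

A {\em bit} of a program is an affine function of the values computed so far which is $0$ or $1$ on every run
reaching that point. A step with $f_j=1$ and $\pi_j=0$ {\em guesses} the bit $z_j$. By changing $\pi_j$ in such a
step, we can {\em check} that any affine function vanishes.

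Let $\beta$ be a bit, and let $y$ be an affine function whose value is positive. The {\em gate} for $\beta$ and $y$
consists of two steps $j,j+1$ with
\[
f_j=y+1-\beta,\qquad f_{j+1}=y+\beta,\qquad \pi_j=0,\qquad \pi_{j+1}=z_j+z_{j+1}-y .
\]
The run passes the gate if $R\cap\{j,j+1\}$ is $\{j\}$ and $\beta=1$, or if it is $\{j+1\}$ and $\beta=0$. In both
cases $z_j=\beta y$. The run halts with sign $-$ if this intersection is empty, and with sign $+$ in all other cases.
Thus {\em whether and how a run halts at a gate does not depend on the value of $y$.}

Writing $\beta y=\beta(y+K)-K\beta$ for a large constant $K$, we can multiply a bit by an affine function of any sign.
Consequently a Boolean circuit of size $O(b)$ can be evaluated in $O(b)$ steps. So can the product of an affine
function with an integer given by $b+1$ bits. We can also {\em look up} an entry of an arbitrary real $b\times b$
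table $C$ in $O(b)$ steps. If the bits $\rho_i$ and $\chi_j$ indicate its row and column, then the entry is
$\sum_i\rho_i\bigl(\sum_jC_{ij}\chi_j\bigr)$, which takes $b$ gates.

\subsection{Encoding a set of queries}

Fix an integer $b\ge2$, and call the elements of $[b]^2$ {\em cells}. A {\em query} is a list of six quadruples
$(e_k,\nu_k,\alpha_k,\alpha'_k)$, where $e_k$ is a cell, $\nu_k\in\{-1,0,1\}$, and
$\alpha_k,\alpha_k'\in\{0,\ldots,2^b\}$. Six real $b\times b$ arrays $\omega^1,\ldots,\omega^6$ {\em answer} the
query if
\[
\nu_k\bigl(\omega^k(e_k)-\alpha_k\bigr)>0\quad\text{for some }k .
\]
A {\em word array} is a $b\times b$ array $w$ of integers in $[0,2^b)$. It {\em certifies} the query if
$\omega=w+\frac12$ satisfies
\begin{equation}\label{cert}
\sum_{k=1}^6\nu_k\bigl(\omega(e_k)-\alpha_k\bigr)\bigl(\omega(e_k)-\alpha_k'\bigr)^2>0 .
\end{equation}

A {\em generator} is a program whose runs are all positive, with designated bits which describe a query on each
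accepting run. These bits are the binary digits of each $\alpha_k$ and $\alpha_k'$, and indicators for the row and
column of each $e_k$ and for the value of each $\nu_k$.

\begin{lem}\label{query}
A generator of length $O(b)$ determines a pattern and a specification with $m,p=O(b)$, whose first steps are those of
the generator. The corresponding columns of the pattern are zero, and $T$ is the outcome of the generator whenever the
generator halts. Given the run of the generator, $T$ is computable in polynomial time. The associated orientation $O$
has the following properties.
\begin{enumerate}
\item[(a)] For each word array $w$ there is a triangular orientation $O_w$ which agrees with $O$ on every edge
$(S,j)$, except possibly when the generator, run on $S$, produces a query which $w$ does not certify.
\item[(b)] Every pair $(M,c)$ inducing $O$ determines, continuously, six arrays with entries in $(0,2^b)$ which answer
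all queries produced by the generator.
\end{enumerate}
If $w$ certifies all these queries, then the pair constructed for $O_w=O$ determines six copies of $w+\frac12$.
\end{lem}

\begin{proof}
We begin with a linear system. For each $k\in[6]$, suppressing the index $k$, take the variables
\[
v;\qquad h_l^+,h_l^-,h_l^0\quad(0\le l\le b);\qquad x_j\quad(j\in[b]);\qquad y_i^+,y_i^-,y_i^0\quad(i\in[b]).
\]
Write $h_l=h_l^++h_l^-+h_l^0$ and $y_i=y_i^++y_i^-+y_i^0$. With hidden coefficients $\theta_{ij}=\theta^k_{ij}$,
impose the equations
\[
h_l=v+\sum_{l'<l}h_{l'},\qquad \sum_jx_j=h_b,\qquad y_i=\sum_j\theta_{ij}x_j .
\]
Finally, take one more variable $r$ and the equation
\[
r=\sum_{k=1}^6\Bigl(\sum_i(y_i^+-y_i^-)-\sum_l(h_l^+-h_l^-)\Bigr).
\]

A query makes some of the variables {\em active}. Let $e_k=(i,j)$, and read $\nu=\nu_k$ as one of the superscripts
$+,-,0$. In the $k$th block we activate $v$, $x_j$, $y_i^\nu$, and $y_{i'}^0$ for $i'\ne i$. We activate $h_l^\nu$ if
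the $l$th binary digit of $\alpha_k$ is $1$, and $h_l^0$ otherwise. The variable $r$ is always active. In a solution
supported on the active variables we have $h_l=2^lv$ and $x_j=2^bv$, and therefore
\begin{equation}\label{r}
r=\sum_{k=1}^6\nu_k\bigl(2^b\theta^k(e_k)-\alpha_k\bigr)v_k .
\end{equation}

Each equation has the form $G=P-Q$. Here $G$ is the sum of a group of new variables, exactly one of which is active,
and $P,Q$ are linear forms in earlier variables whose coefficients are $0$, $1$ or hidden. We replace the equation by
the two {\em rows}
\[
\xi+P=1,\qquad G+Q+\xi=1,
\]
where $\xi$ is a new variable which is always active and forms a group by itself. There are now $m=O(b)$ rows, each of
which introduces one group. Their coefficients, with stars for the $\theta^k_{ij}$, will be the nonzero part of the
pattern.

Given $w$, we take $\omega=w+\frac12$, the filling $\theta^k=2^{-b}\omega$, and the following program. It runs the
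generator, and then computes for each variable the bit which says whether it is active. It looks up $\omega(e_k)$ and
$\omega(e_k)^2$, and uses a gate with bit $1$ to set
\[
v_k=\kappa\bigl(\omega(e_k)^2-\alpha_k'(2\omega(e_k)-\alpha_k')\bigr)=\kappa\bigl(\omega(e_k)-\alpha_k'\bigr)^2>0.
\]
Next it guesses a sign $\tau_i=\pm1$ for each row. It then treats the rows in order. For row $i$, let $Y_i$ be
$1-\eta\tau_i$ minus the terms of that row in earlier variables. Each variable in the group of row $i$ is computed by a
gate for its activity bit and $Y_i$. We identify each variable with the first step of its gate, and give all other
steps zero columns in the pattern. The program has length $O(b)$, and an accepting run has $\one-Az=\eta\tau$.

Suppose that $w$ certifies the query. For $\eta=0$ and small $\kappa>0$ all the $Y_i$ are positive; for the last row
this follows from (\ref{cert}) and (\ref{r}). They remain positive for small $\eta>0$. We fix $\kappa$ and $\eta$ so
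that this holds for all queries certified by $w$.

Define $T(R)$ by running the generator and then following the halting rule for gates, as if all their arguments were
positive. If no halt occurs, let $T(R)$ be the guessed vector $\tau$. No bit depends on $w$, so neither does $T$. The
run on $R$ conforms unless it produces a query which $w$ does not certify. Theorem~\ref{encode}(a) now gives part (a).

For (b), let $A$ be the filling from Theorem~\ref{encode}(b), and put $\omega^k=2^b\theta^k$. Fix a query produced by
the generator. For every $\tau\in\{+,-\}^m$ there is a set $R$ which produces this query and has $T(R)=\tau$. So there
is a vector $x^\tau$, positive on the active variables and zero on the other variables, with
$\sign(\one-Ax^\tau)=\tau$.

A finite set which meets every open orthant cannot be strictly separated from the origin, and so has the origin in its
convex hull. Some convex combination of the $x^\tau$ therefore satisfies all rows exactly. It has $r>0$ and all
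$v_k>0$, so some term of (\ref{r}) is positive, and the query is answered. The last assertion follows from that of
Theorem~\ref{encode}.
\end{proof}

The passage from strict inequalities to exact equations by convexity is in the spirit of the general position
arguments of Mn\"ev~\cite{Mn} and Shor~\cite{Sh}.

\subsection{Two kinds of queries}\label{kinds}

Let $e$ be a cell, let $k\ne k'$, and let $0<\alpha<2^b$ be an integer. The corresponding {\em consistency query} has
$(e,1,\alpha,\alpha-1)$ in position $k$, $(e,-1,\alpha,\alpha+1)$ in position $k'$, and $(e,0,0,0)$ elsewhere. Every
word array certifies it, since the sum in (\ref{cert}) is $4(\omega(e)-\alpha)^2$.

Suppose that six arrays with entries in $(0,2^b)$ answer all consistency queries. Then $\omega^{k'}(e)\ge\alpha$
implies $\omega^k(e)>\alpha$ for all $k\neq k'$. Applying this twice, we see that the six numbers $\omega^k(e)$ lie
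strictly on the same side of each $\alpha$. So none of them is an integer, and they have a common integer part $w(e)$.
We call $w$ the {\em decoded} word array.

Now let $e_1,e_2,e_3$ be cells and let $a_1,a_2,a_3$ be integers in $[0,2^b)$. The corresponding {\em exclusion query}
consists of $(e_i,1,a_i+1,a_i)$ and $(e_i,-1,a_i,a_i+1)$ for $i=1,2,3$. The sum in (\ref{cert}) is
\[
\sum_{i=1}^3\bigl(\omega(e_i)-a_i\bigr)\bigl(\omega(e_i)-a_i-1\bigr)=\sum_{i=1}^3\bigl(w(e_i)-a_i\bigr)^2-\frac34 .
\]
So $w$ certifies this query if $w(e_i)\ne a_i$ for some $i$. Conversely, if six arrays answer it and all consistency
queries, then their decoded array has $w(e_i)\neq a_i$ for some $i$.

\section{Main Results}

\subsection{The lower bound}

ETH asserts that for some $\epsilon>0$, satisfiability of 3-CNF formulas in $k$ variables cannot be decided in time
$O(2^{\epsilon k})$. By~\cite{IPZ}, it implies that satisfiability of 3-CNF formulas with $\mu$ clauses cannot be
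decided in time $2^{o(\mu)}$.

\begin{thm}\label{main}
From a 3-CNF formula with $\mu$ clauses one can compute, in time $2^{O(n)}$, an orientation of a cube of dimension
$n=O((\mu\log\mu)^{1/3})$ which is triangular if the formula is satisfiable, and is not a matrix orientation otherwise.

Consequently, LP-orientations of the $n$-cube can be recognized in time $2^{O(n^3)}$ but, under ETH, not in time
$2^{o(n^3/\log n)}$. The same holds for P-cubes and for D-cubes.
\end{thm}

\begin{proof}
Let $b\ge2$ be least with $b^3/\log_2 b\ge3\mu$. There are at most $b^3$ variables, so we can assign each its own
binary digit of a word array. A word array then defines a truth assignment. A clause is described by $O(\log b)$
bits, which give the cell, digit and sign of each of its literals. We distribute the clauses, with repetitions, over a
$b\times b$ table with $\lceil b/\log_2 b\rceil$ clauses in each entry. Each entry is an integer of $O(b)$ bits.

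Call an exclusion query {\em associated} with a clause if $e_1,e_2,e_3$ are the cells of its literals and the
corresponding digits of $a_1,a_2,a_3$ make all three literals false. Our generator guesses a query and a position in
the table. It looks up the entry at that position, guesses its binary digits, and checks them with one affine
equation. It then checks that the query is either a consistency query or associated with a clause in this entry.

This last check is a Boolean circuit of size $O(b)$, once we guess which clause is meant. It requires selecting that
clause from the entry, decoding a bounded number of addresses of $O(\log b)$ bits, and a bounded number of increments
and comparisons of numbers of $b+1$ bits. So the generator has length $O(b)$, and it produces exactly the consistency
queries and the exclusion queries associated with clauses.

Let $O$ be the orientation from Lemma~\ref{query}. Its dimension is $n=\Theta(b)$, and the direction of each edge is
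computable in polynomial time. If $w$ defines a satisfying assignment, then it certifies all the queries, and $O=O_w$
is triangular.

Conversely, suppose that $O$ is a matrix orientation. Then six arrays answer all the queries; let $w$ be their decoded
array. If $w$ falsified a clause, the exclusion query with $a_i=w(e_i)$ would be associated with that clause and would
not be answered. So the formula is satisfiable.

Since $n^3/\log n=O(\mu)$ and $2^{O(n)}=2^{o(\mu)}$, the lower bounds follow from Lemma~\ref{classes}. The upper bounds
were proved in Section~\ref{upper}.
\end{proof}

The lower bound persists when the input is promised to be Holt-Klee, since that can be tested first in time
$2^{O(n)}$. The reduction also bears on good characterizations in the sense of Edmonds. If every orientation which is
not an LP-orientation had a certificate checkable in time polynomial in $2^n$, then unsatisfiability could be verified
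nondeterministically in time $2^{O((\mu\log\mu)^{1/3})}$.

\subsection{No small obstructions}

\begin{thm}\label{local}
There is a constant $c>0$ such that, for all large $n$, the $n$-cube has a Holt-Klee orientation $O$ which is not a
matrix orientation, but which agrees on any set of at most $2^{cn}$ edges with some triangular orientation. In
particular, $O$ is neither an LP-orientation nor a P-cube.
\end{thm}

\begin{proof}
Our generator begins by guessing $2b$ {\em leading} bits, with $\pi_{2b}=z_1+\cdots+z_{2b}-b$. It then checks that the
second $b$ bits are the complements of the first $b$. Let $a$ be the integer given by the first $b$ bits. The
generator guesses a query, and checks that it is either a consistency query or the exclusion query with
$e_1=e_2=e_3=(1,1)$ and $a_1=a_2=a_3=a$.

Let $O$ be the orientation from Lemma~\ref{query}. Taking $b$ to be a small constant fraction of $n$ and adding unused
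guesses, we can make the dimension exactly $n$. Every possible value of the decoded word $w(1,1)$ is excluded, so $O$
is not a matrix orientation.

For $0\le a<2^b$, let $D_a$ be the face on which the leading bits spell $a$ and its complement. The constant word
array with entries $a$ gives a triangular orientation which agrees with $O$ on all edges $(S,j)$ with $S\notin D_a$.
The faces $D_a$ are disjoint, so any set of fewer than $2^b$ edges agrees with one of these orientations.

It remains to prove that $O$ is Holt-Klee. By Section~\ref{rules}, only the path condition needs proof. A face on
which some leading bit is constant misses some $D_a$. It is thus a face of an LP-orientation, and satisfies the
condition. So let $F$ be a face containing all the leading directions. By Menger's theorem it suffices to find a path
from its source to its sink which avoids a given set $X$ of fewer than $\dim F$ other vertices. The argument extends
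Develin's observation~\cite{D} that the edges at the threshold of a weight function can be oriented freely.

Call the number of leading directions in a vertex its {\em level}. Changing $\pi_{2b}$ to
$z_1+\cdots+z_{2b}-b-\frac12$ gives a program all of whose runs are positive and halt at step $2b$. Its outcomes form a
specification, and with the same pattern this gives an orientation $O'$, which is triangular by
Theorem~\ref{encode}(a).

In both $O$ and $O'$ all leading edges increase the level, and the two orientations agree on all other edges outside
level $b$. So $F$ has the same source, at level $0$, and the same sink, at level $2b$, in both. The leading columns of
the pattern are zero. Hence, at positive levels, the rules for $O'$ depend on the leading part of a vertex only
through whether its level exceeds $b$.

Since $O'$ is an LP-orientation, it has a path $\Gamma$ in $F$ from source to sink which avoids $X$. As $|X|=O(b)$,
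there are levels $i\in[2,b/2]$ and $i'\in[3b/2,2b-1]$ each containing $O(1)$ vertices of $X$. Let $P$ be the last
vertex of $\Gamma$ at level $i-1$, and $P'$ its first vertex at level $i'+1$.

Consider a uniformly random maximal chain of sets from the leading part of $P$ to that of $P'$. It contains a given set
of size $i$ or $i'$ with probability at most $1/b$, and a given set of size strictly between these with probability at
most $1/\binom b2$. The probability that one of its sets of sizes $i,\ldots,i'$ is the leading part of a vertex of $X$
is therefore $O(1/b)$. For large $b$ we can fix a chain for which this does not happen.

We now replace the part of $\Gamma$ between $P$ and $P'$. Step along the chain to level $i$, and there make all the
nonleading moves which $\Gamma$ makes at levels $i,\ldots,b$. Climb the chain to level $i'$, and there make the
nonleading moves which $\Gamma$ makes at levels $b+1,\ldots,i'$. Then step to $P'$. The new path is directed in $O'$
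and avoids $X$. It uses no nonleading edge at level $b$, so it is also directed in $O$.
\end{proof}

Every face of $O$ of dimension at most $cn/2$ has at most $2^{cn}$ edges, and so is a face of a triangular orientation.
Such a face is itself triangular, as one sees by substituting for the fixed coordinates. A minimal face of $O$ which is
not an LP-orientation is therefore Holt-Klee and has dimension $\Omega(n)$, and likewise for P-cubes and D-cubes. Each
of the three classes thus has infinitely many minimal forbidden faces.

\subsection{Corollaries}

The {\em realization space} of an LP-orientation of the cube is the set of all choices of $M$, $c$ and the right-hand
sides $b_j$ which satisfy the conditions of Section~\ref{upper}. Foniok et al.~\cite{FGKS} used triangular matrices to
produce $2^{\Omega(n^3)}$ different orientations. The same number of possibilities can be hidden behind a single
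orientation.

\begin{cor}
The largest number of connected components of the realization space of an LP-orientation of the $n$-cube is
$2^{\Theta(n^3)}$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{bpr}. For the lower bound, apply Lemma~\ref{query} to a generator which
produces just the consistency queries, padded so that the dimension is $n=\Theta(b)$. The six arrays vary
continuously and have no integer entries, so the decoded word array is constant on each component. By the last
assertion of the lemma, each of the $2^{b^3}$ word arrays occurs.
\end{proof}

We end with a universality theorem. We regard pseudolines as graphs of functions. A simple arrangement of $m$ of them
has $1+m+\binom m2$ cells, and we describe each cell by its sign vector, with $+$ meaning below. The arrangement is
{\em stretchable} if some arrangement of nonvertical lines has the same sign vectors. Deciding this is complete for
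the existential theory of the reals~\cite{Mn,Sh}. By the dual form of~\cite{GPS}, there are stretchable simple
arrangements for which every stretching by rational lines needs $2^{\Omega(m)}$ bits.

\begin{cor}
From a simple arrangement of $m$ pseudolines one can compute in polynomial time a Boolean circuit describing an
orientation of a cube of dimension $O(m)$, which is an LP-orientation if and only if the arrangement is stretchable.
Thus recognizing LP-orientations of cubes given by circuits is hard for the existential theory of the reals, and the
same holds for P-cubes and D-cubes. Moreover, some LP-orientations of the $n$-cube can be realized with integer data
only by using $2^{\Omega(n)}$ bits.
\end{cor}

\begin{proof}
List the cells, with repetitions, in a square table with $m+1$ rows. Consider a program which guesses a position in the
table, looks up two positive coordinates for that cell, and records them with two gates. Let the pattern have $m$ rows,
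with stars in the two recording columns and zeros elsewhere. Let $T$ follow the halting rules, and assign to each
accepted set the sign vector of its cell. The resulting orientation $O$ has dimension $O(m)$ and does not depend on the
coordinates.

Suppose that the arrangement is stretchable, and choose a point in each cell of a stretching. After an affine map, all
these points are close to $(1,1)$ and all the lines are close to $x_1+x_2=2$, with the origin below them. The lines then
have equations $A_i\cdot x=1$ with $A_i\in(0,1)^2$. With these points and this filling all runs conform, so $O$ is
triangular.

Conversely, if $O$ is a matrix orientation, then Theorem~\ref{encode}(b) gives $m$ lines for which all the prescribed
sign vectors occur. No arrangement of $m$ lines has more cells, so these lines form a stretching. If we start from an
integer realization with $L$ bits, the formulas in the proofs of Lemma~\ref{classes} and Theorem~\ref{encode}(b) give
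rational lines with $(Lm)^{O(1)}$ bits. This proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM}
D. Avis, H. Miyata, and S. Moriyama, ``Families of polytopal digraphs that do not satisfy the shelling property,''
arXiv:1110.3078

\bibitem{BPR1}
S. Basu, R. Pollack, and M.-F. Roy, ``On the number of cells defined by a family of polynomials on a variety,''
\textit{Mathematika} \textbf{43} (1996), 120--126

\bibitem{BPR2}
S. Basu, R. Pollack, and M.-F. Roy, ``On the combinatorial and algebraic complexity of quantifier elimination,''
\textit{J. ACM} \textbf{43} (1996), 1002--1045

\bibitem{BHHSW}
M. Borzechowski, S. Haslebacher, H. P. Hoang, P. Schnider, and S. Weber, ``Splitting sandwiches unevenly via unique
sink orientations and rainbow arrangements,'' arXiv:2602.10795

\bibitem{D}
M. Develin, ``On LP-orientations of cubes and crosspolytopes,'' arXiv:math/0211073

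\bibitem{FGT}
S. Felsner, B. G\"artner, and F. Tschirschnitz, ``Grid orientations, $(d,d+2)$-polytopes, and arrangements of
pseudolines,'' \textit{Discrete Comput. Geom.} \textbf{34} (2005), 411--437

\bibitem{FGKS}
J. Foniok, B. G\"artner, L. Klaus, and M. Sprecher, ``Counting unique-sink orientations,'' arXiv:1012.1573

\bibitem{GGL}
Y. Gao, B. G\"artner, and J. Lamperski, ``A new combinatorial property of geometric unique sink orientations,''
arXiv:2008.08992

\bibitem{GMR}
B. G\"artner, W. D. Morris, Jr., and L. R\"ust, ``Unique sink orientations of grids,'' \textit{Algorithmica}
\textbf{51} (2008), 200--235

\bibitem{GWW}
B. G\"artner, S. Weber, and J. Widmer, ``Realizability in Matou\v{s}ek unique sink orientations: characterization and
complexity gap,'' \textit{Electron. J. Combin.} \textbf{32} (2025), no. 2, P2.7

\bibitem{GPS}
J. E. Goodman, R. Pollack, and B. Sturmfels, ``The intrinsic spread of a configuration in $\RR^d$,'' \textit{J. Amer.
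Math. Soc.} \textbf{3} (1990), 639--651

\bibitem{HK}
F. Holt and V. Klee, ``A proof of the strict monotone 4-step conjecture,'' \textit{Contemp. Math.} \textbf{223}
(1999), 201--216

\bibitem{IPZ}
R. Impagliazzo, R. Paturi, and F. Zane, ``Which problems have strongly exponential complexity?,'' \textit{J. Comput.
System Sci.} \textbf{63} (2001), 512--530

\bibitem{KM}
L. Klaus and H. Miyata, ``Enumeration of PLCP-orientations of the 4-cube,'' arXiv:1309.7225

\bibitem{KMi}
V. Klee and G. J. Minty, ``How good is the simplex algorithm?,'' in \textit{Inequalities III}, Academic Press, 1972,
159--175

\bibitem{MK}
J. Mihalisin and V. Klee, ``Convex and linear orientations of polytopal graphs,'' \textit{Discrete Comput. Geom.}
\textbf{24} (2000), 421--435

\bibitem{Mn}
N. E. Mn\"ev, ``The universality theorems on the classification problem of configuration varieties and convex
polytopes varieties,'' \textit{Lecture Notes in Math.} \textbf{1346} (1988), 527--543

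\bibitem{WM}
W. D. Morris, Jr., ``Distinguishing cube orientations arising from linear programs,'' preprint

\bibitem{Sh}
P. W. Shor, ``Stretchability of pseudolines is NP-hard,'' in \textit{Applied Geometry and Discrete Mathematics}, Amer.
Math. Soc., 1991, 531--554

\bibitem{SW}
A. Stickney and L. Watson, ``Digraph models of Bard-type algorithms for the linear complementarity problem,''
\textit{Math. Oper. Res.} \textbf{3} (1978), 322--333

\end{thebibliography}
\end{document}
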